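\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\def\zahlen{{\mathbb Z}}
\def\ftwo{{\mathbb F}_2}
\def\en{{\mathcal E}}
\def\one{{\mathbf 1}}
\def\bas{{\mathbf e}}
\def\eps{\varepsilon}
\def\wphi{\widetilde\Phi}
\DeclareMathOperator\spt{spt}
\DeclareMathOperator\dist{dist}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\begin{document}
\title[Return probability below the second moment]{The return probability is not stable below the second moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For each $\beta\in(1,2)$ we construct two finitely generated amenable groups which are $L^p$ orbit equivalent for every $p<\beta$, but whose return probabilities decay at different rates. No integrability condition weaker than $L^2$ rules this out. We also compute on these groups the fastest decay allowed by a weak moment of order $\alpha\le2$, and answer in the negative three questions of Saloff-Coste and Zheng.
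\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection*{Background}
Let $G$ be a group with a finite symmetric generating set $S$ and word length $|\cdot|$. Let $\mu$ be the law of one step of the lazy simple random walk, which stays put with probability $1/2$ and otherwise uses a uniform element of $S$. The \emph{return probability} of $G$ is $\Phi_G(t)=\mu^{(2t)}(e)$. Pittet and Saloff-Coste \cite{PSC} proved that, up to the usual equivalence $\simeq$ recalled below, $\Phi_G$ is a quasi-isometry invariant. They also proved that it does not change if $\mu$ is replaced by any symmetric measure with generating support and finite \emph{second moment}. There are two ways of asking what survives under weaker moment conditions.

The first is to let the walk make longer jumps. For $\alpha>0$ let $\mathcal S_{G,\alpha}$ be the set of symmetric probability measures $\nu$ on $G$ satisfying:
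\begin{equation}\label{eq:weak}
\sup_{r>0}\,r\,\nu\{g:(1+|g|)^\alpha>r\}\le2,
\end{equation}
and let
\[
\wphi_{G,\alpha}(t)=\inf\{\nu^{(2t)}(e):\nu\in\mathcal S_{G,\alpha}\}.
\]
This invariant was studied by Bendikov and Saloff-Coste \cite{BSC} and by Saloff-Coste and Zheng \cite{SCZ}. They bounded $\wphi_{G,\alpha}$ from below in terms of $\Phi_G$, and their bounds are sharp for groups of polynomial growth and for many wreath products. Saloff-Coste and Zheng asked whether such invariants carry any information beyond $\Phi_G$. For power moments, the first three items of \cite[Problem~1.5]{SCZ} are:
\begin{description}
\item[(Q1)] Does $\Phi_G\simeq\Phi_H$ imply $\wphi_{G,\alpha}\simeq\wphi_{H,\alpha}$?
\item[(Q2)] For $\alpha'<\alpha$, does $\wphi_{G,\alpha}\simeq\wphi_{H,\alpha}$ imply $\wphi_{G,\alpha'}\simeq\wphi_{H,\alpha'}$?
\item[(Q3)] For a fixed $\alpha\in(0,2)$, is $\wphi_{G,\alpha}\simeq\wphi_{H,\alpha}$ equivalent to $\Phi_G\simeq\Phi_H$?
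\end{description}
The last item of their problem asks about the critical case $\alpha=2$. In the same paper they give a positive answer to a version of \textbf{(Q1)} for logarithmic moments.

The second way is to relax the notion of quasi-isometry. Suppose that $G$ and $H$ have free measure-preserving actions on a standard probability space, with the same orbits. A generator of either group then moves a random point in the same way as some random element of the other group. If in each case the word length $\mathsf L$ of this element satisfies $E[\varphi(\mathsf L)]<\infty$, the groups are \emph{$\varphi$-integrably orbit equivalent}. For $\varphi(r)=r^p$ they are \emph{$L^p$ orbit equivalent}, which is a special case of $L^p$ measure equivalence.

Without integrability all infinite amenable groups are orbit equivalent \cite{OW}. On the other hand, a first moment is enough to preserve the volume growth, by Bowen's appendix to \cite{Aus}. Delabie, Koivisto, Le~Ma\^itre and Tessera \cite{DKLMT} proved that $L^p$ measure equivalence preserves the $\ell^p$-isoperimetric profile. Thus a first moment also preserves the F\o lner function. A second moment preserves the $\ell^2$-profile, which governs $\Phi_G$ under regularity assumptions \cite{Cou,CG}. Their theorem leaves the following question:
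\begin{description}
\item[(Q4)] Is $\Phi_G$ preserved by $L^p$ orbit equivalence for some $p<2$?
\end{description}
A reason to expect that $p=1$ is enough is the conjecture that the $\ell^p$-profiles of a group do not depend on $p$; see \cite{CD} and \cite[Problem~1.2]{Hut}.

\subsection*{Main Result}
We show that all four questions have a \emph{negative} answer. The examples come in pairs which cannot be told apart by moments of order less than a prescribed $\beta$.

\begin{thm}\label{thm:main}
For each $\beta\in(1,2)$ and $\theta\in(0,1/6]$ there are finitely generated elementary amenable groups $G=G(\beta,\theta)$ and $H=H(\beta,\theta)$ such that:
\begin{enumerate}
\item $G$ and $H$ are $L^p$ orbit equivalent for every $p<\beta$.
\item For large $t$ one has:
\[
-\log\Phi_G(t)\approx\frac{t}{(\log t)^{2\theta}},\qquad
-\log\Phi_H(t)\approx\frac{t}{(\log t)^{\beta\theta}}.
\]
\item For each $\alpha\in(0,2]$ and large $t$ one has:
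\begin{align*}
-\log\wphi_{G,\alpha}(t)&\approx
\begin{cases}
t\,(\log t)^{-\alpha\theta}&\text{if $\alpha<2$}\\
t\,(\log t)^{-2\theta}\log\log t&\text{if $\alpha=2$,}
\end{cases}\\
-\log\wphi_{H,\alpha}(t)&\approx t\,(\log t)^{-\min(\alpha,\beta)\theta}.
\end{align*}
\end{enumerate}
\end{thm}

In particular, on $H$ jumps with a weak moment of order $\beta<2$ cannot make the return probability decay faster than for the simple random walk. Comparing different values of the parameters we get:

\begin{cor}\label{cor:scz}
The answers to {\normalfont\textbf{(Q1)}--\textbf{(Q3)}} are negative. More precisely, there are pairs of finitely generated elementary amenable groups with:
\begin{enumerate}
\item equivalent $\Phi$ and inequivalent $\wphi_\alpha$, for any given $\alpha\in(0,2]$;
\item equivalent $\wphi_\alpha$ and inequivalent $\Phi$, for any given $\alpha\in(0,2)$;
\item equivalent $\wphi_\alpha$ and inequivalent $\wphi_{\alpha'}$, for any given $\alpha\in(1,2)$ and $\alpha'\in(0,\alpha)$.
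\end{enumerate}
\end{cor}

So both implications in \textbf{(Q3)} fail, and the behaviour at $\alpha=2$ is not determined by $\Phi_G$ either. For orbit equivalence we can go all the way up to the second moment.

\begin{thm}\label{thm:gauge}
Let $\varphi:[0,\infty)\to[0,\infty)$ be nondecreasing, and assume that $\liminf_{r\to\infty}\varphi(r)/r^2=0$. Then there are finitely generated elementary amenable groups $G$ and $H$ which are $\varphi$-integrably orbit equivalent and satisfy $\Phi_G\not\simeq\Phi_H$.
\end{thm}

The assumption on $\varphi$ says exactly that $\varphi$-integrability does not imply square integrability. By \cite{DKLMT} the two groups in Theorem~\ref{thm:main} have the same F\o lner function, so the conjecture recalled above cannot hold for both of them. We stress, however, that an $L^p$ orbit equivalence is a much tighter relation than an equality of profiles, and that it has to be built by hand.

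\subsection*{Overview}
The idea comes from Schioppa's work on Poincar\'e inequalities \cite{Sch}. The points of his graphs carry easy labels, which can be changed almost anywhere, and hard labels, which can be changed only at a sparse set of \emph{socket points}. As sockets are rare, they are negligible for small exponents. As random curves can be compressed through them at bounded cost, they matter for large exponents. Repeating this at all scales produces a threshold exponent which cannot be removed.

A Cayley graph has no special vertices, so sockets cannot be built into a group. We choose them \emph{at random}, and they become the cocycle of an orbit equivalence. In both groups the $s$-th hard label can be changed by a word of length about $\sigma_s=2^s$. In $H$ it also changes when a lamp is switched at a socket, and the sockets have density about $\sigma_s^{-\beta}$. To imitate $H$ inside $G$ one must therefore pay $\sigma_s$ with probability $\sigma_s^{-\beta}$, which has a finite $p$-th moment for $p<\beta$. The random walk, instead, needs time $\sigma_s^2$ to change the label in $G$, and only time $\sigma_s^\beta$ in $H$.

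In Section~\ref{sec:groups} we construct the groups. To make a single hard label visible in the return probability we use the diagonal products of Brieussel and Zheng \cite{BZ}, in which the two generators of an expander are placed at different sites. We also use a central extension of the kind introduced by P.~Hall \cite{Hal}. In Section~\ref{sec:oe} we construct the orbit equivalence.

Section~\ref{sec:cost} contains the analytic estimates. The compression of random curves is the one of \cite{Sch}, in the simple case of a cube in $\zahlen^3$. That lamplighters over lattices have different $\ell^1$ and $\ell^2$ geometries is known from the work of Naor and Peres \cite{NP}. In Section~\ref{sec:decay} we compute the return probabilities and finish the proofs.

\subsection*{Notational conventions}
We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. Constants may depend on $\alpha$, $\beta$ and $\theta$, but never on the level $s$, on the time $t$, or on the function or measure under consideration. For monotone functions, $f_1\simeq f_2$ means that $c_1f_1(c_2t)\le f_2(t)\le c_3f_1(c_4t)$ for some positive constants $c_i$. We write $\Gamma^{(X)}$ for the group of finitely supported maps $X\to\Gamma$, and $\|\cdot\|$ for the norm of a Hilbert space.

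\section{Construction of the groups}\label{sec:groups}
\subsection{Choice of parameters}
The levels of the construction are indexed by the integers $s\ge1$, and the scale of level $s$ is $\sigma_s=2^s$. We fix:
\begin{description}
\item[(P1)] A real number $\kappa\ge6$.
\item[(P2)] A sequence $\{m_s\}$ of powers of $2$. We let $T_s=(\zahlen/m_s\zahlen)^3$ and $n_s=\#T_s=m_s^3$, and we require $\sum_s1/n_s<\infty$.
\item[(P3)] Finite groups $\Gamma_s$, each generated by an element $a$ of order $2$ and an element $b$ of order $3$, such that:
\begin{equation}\label{eq:size}
\exp(\sigma_s^\kappa)\le\log\#\Gamma_s\le2\exp(\sigma_s^\kappa).
\end{equation}
We require that, for each unitary representation $\rho$ of $\Gamma_s$ and each vector $f$:
\begin{equation}\label{eq:expander}
\|f-P_{\Gamma_s}f\|^2\lesssim\|\rho(a)f-f\|^2+\|\rho(b)f-f\|^2,
\end{equation}
where $P_{\Gamma_s}$ is the average of the operators $\rho(\gamma)$ over $\gamma\in\Gamma_s$.
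\end{description}
Such groups exist. By Selberg's theorem the groups $\mathrm{PSL}_2(\mathbb F_q)$, for $q$ prime, form a family of expanders with respect to the images of any fixed finite generating set of $\mathrm{PSL}_2(\zahlen)=\zahlen/2\zahlen*\zahlen/3\zahlen$; see \cite[Section~4.4]{Lub}. This is \eqref{eq:expander} for the regular representation, and hence for all of them. To get \eqref{eq:size}, choose $q\in[r,2r]$ where $2\log r=\exp(\sigma_s^\kappa)$.

\subsection{Construction of the base}
The base is a product $B=W\times D$. The first factor is the lamplighter group $W=\ftwo^{(\zahlen^3)}\rtimes\zahlen^3$, with product:
\[
(\eta,x)(\eta',x')=(\eta+\eta'(\cdot-x),x+x').
\]
It is generated by $\ell=(\delta_0,0)$ and by the basis $\bas_1,\bas_2,\bas_3$ of $\zahlen^3$. We write $\eta_s\in\ftwo^{T_s}$ for the periodization of $\eta$: the value $\eta_s(y)$ is the sum of the $\eta(x)$ over the residue class $y$.

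To define the second factor, for $u,u'\in\ftwo^{(\zahlen)}$ let $\langle u,u'\rangle$ be the finitely supported sequence whose $s$-th entry is $\sum_ju(j+\sigma_s)u'(j)\in\ftwo$. This pairing is bilinear and shift invariant. Hence the triples $(u,\zeta,i)$, where $u\in\ftwo^{(\zahlen)}$, $\zeta=(\zeta_s)_{s\ge1}$ is a finitely supported sequence in $\ftwo$, and $i\in\zahlen$, form a group $D$ under:
\[
(u,\zeta,i)(u',\zeta',i')=\bigl(u+u'(\cdot-i),\ \zeta+\zeta'+\langle u,u'(\cdot-i)\rangle,\ i+i'\bigr).
\]
Let $c=(\delta_0,0,0)$, $\tau=(0,0,1)$ and $z_s=(0,\delta_s,0)$. The element $c$ is an involution, the $z_s$ are central involutions, and a direct computation gives:
\begin{equation}\label{eq:zword}
z_s=(c\,\tau^{\sigma_s}c\,\tau^{-\sigma_s})^2.
\end{equation}
Thus $D$ is generated by $c$ and $\tau$. Note that $B$ is solvable. We write its elements as $g=(\eta,x;u,\zeta,i)$.

\begin{defn}\label{defn:levels}
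Periodizing $\eta$ and forgetting the entries $\zeta_r$ for $r\ne s$, we map $B$ homomorphically onto:
\[
\tilde B_s=(\ftwo^{T_s}\rtimes\zahlen^3)\times\bigl(D/\langle z_r:r\ne s\rangle\bigr).
\]
The constant function $\one\in\ftwo^{T_s}$ is a central involution of $\tilde B_s$. We let:
\[
B_s^0=\tilde B_s/\langle\one\rangle,\qquad B_s^1=\tilde B_s/\langle\one z_s\rangle.
\]
For $\eps\in\{0,1\}$ and $y\in T_s$, the \textbf{hard label} of $g$ at level $s$, with \textbf{socket} $y$, is:
\[
h^\eps_{s,y}(g)=\zeta_s+\eps\,\eta_s(y)\in\ftwo.
\]
\end{defn}

The function $h^\eps_{s,y}$ is invariant under multiplication by $\one z_s^\eps$, so it is well defined on $B_s^\eps$. Moreover:
\begin{equation}\label{eq:flip}
h^\eps_{s,y}(gz_s)=h^\eps_{s,y}(g)+1.
\end{equation}

\begin{rem}
Informally, in $B_s^0$ the only way to produce $z_s$ is to move the cursor $i$ across a distance $\sigma_s$, as in \eqref{eq:zword}. In $B_s^1$ there is a second way, namely to switch one lamp of $W$ in each residue class modulo $m_s$. The second way can be blocked by forbidding a \emph{single} residue class $y$. The lamps in the other classes are then easy labels, which can be changed freely. Any class can play the role of the socket, which is why the construction is compatible with homogeneity.
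\end{rem}

\subsection{Construction of the diagonal products}
Fix $\eps\in\{0,1\}$, and write $\bar g$ for the image of $g\in B$ in $B_s^\eps$.

\begin{defn}\label{defn:groups}
For $g\in B$ define $a_g,b_g\in\prod_s\Gamma_s^{(B_s^\eps)}$ as follows. The $s$-th component of $a_g$ equals $a$ at the site $\bar g$ and is trivial elsewhere. The $s$-th component of $b_g$ equals $b$ at the site $\bar gz_s$ and is trivial elsewhere. For $A\subset B$ let $K_A^\eps$ be the group generated by $\{a_g,b_g:g\in A\}$, and let $K^\eps=K^\eps_B$.

The group $B$ acts on $K^\eps$ by left translation of the sites, so that $g\cdot a_{g'}=a_{gg'}$ and $g\cdot b_{g'}=b_{gg'}$. We define:
\[
\Delta^\eps=K^\eps\rtimes B.
\]
It is generated by the set $S$ consisting of $a_e,b_e,\ell,\bas_1,\bas_2,\bas_3,c,\tau$ and their inverses.
\end{defn}

Right multiplication by $a_e$ sends $(w,g)\in\Delta^\eps$ to $(wa_g,g)$, and similarly for $b_e$. By \eqref{eq:zword} we have, in both groups:
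\begin{equation}\label{eq:zlength}
|z_s|\le4\sigma_s+4.
\end{equation}
Keeping only the $s$-th component gives a homomorphism from $\Delta^\eps$ to the wreath product $\Delta_s^\eps=\Gamma_s^{(B_s^\eps)}\rtimes B_s^\eps$. We identify $\Gamma_s$ with the subgroup of $\Delta_s^\eps$ sitting at the site $e$. Its generators $a$ and $b$ are the images of $a_e$ and of $z_sb_ez_s$.

The next lemma shows that $\Gamma_s$ plays no role as long as the hard label of level $s$ is not changed.

\begin{lem}\label{lem:frozen}
Let $A\subset B$ be finite and $k\ge1$. Assume that for each $s\ge k$ there is a $y\in T_s$ such that $h^\eps_{s,y}$ vanishes on $A$. Then:
\[
\log\#K_A^\eps\le2\,\#A\,\Bigl(1+\sum_{s<k}\log\#\Gamma_s\Bigr).
\]
\end{lem}
\begin{proof}
Let $s\ge k$ and $g,g'\in A$. By \eqref{eq:flip} the $s$-th components of $a_g$ and $b_{g'}$ have disjoint supports, and so they commute. The $a_g$ commute with each other, and so do the $b_g$. Thus the projection of $K_A^\eps$ to the product of the levels $s\ge k$ is abelian, and has at most $6^{\#A}$ elements. The projection to a level $s<k$ is supported on at most $2\#A$ sites.
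\end{proof}

Every finite $A$ satisfies the hypothesis for large $k$. Indeed, for large $s$ the entry $\zeta_s$ vanishes on $A$ and, as $n_s\to\infty$, some residue class misses the lamps $\eta$ of all the elements of $A$. Hence $K^\eps$ is locally finite and $\Delta^\eps$ is elementary amenable.

\section{Construction of the orbit equivalence}\label{sec:oe}
\subsection{Random sockets}
We choose one socket $\omega_s\in T_s$ for each level, uniformly and independently. Let $\Omega$ be the set of those $\omega=(\omega_s)_s$ such that each $x\in\zahlen^3$ belongs to the class $\omega_s$ for only finitely many $s$. By \textbf{(P2)} and the Borel--Cantelli lemma $\Omega$ has full measure. If $\gamma$ is an element of $B$ or of $\Delta^\eps$ with cursor $x\in\zahlen^3$, we let $\omega\cdot\gamma=(\omega_s-x)_s$. This is a measure-preserving right action on $\Omega$.

For $\omega\in\Omega$ and $g=(\eta,x;u,\zeta,i)\in B$ let:
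\begin{equation}\label{eq:psi}
\Psi_\omega(g)=g\prod_sz_s^{\eta_s(\omega_s)}.
\end{equation}
The product is finite because $\eta$ has finite support. As $\eta$ is left unchanged, $\Psi_\omega$ is an involution of the set $B$.

\begin{lem}\label{lem:base}
For each $\omega\in\Omega$ the following hold:
\begin{enumerate}
\item $\Psi_\omega(gg')=\Psi_\omega(g)\Psi_{\omega\cdot g}(g')$ for all $g,g'\in B$;
\item for each $s$ the map $\Psi_\omega$ descends to a bijection $\psi_s:B_s^0\to B_s^1$ which commutes with multiplication by $z_s$.
\end{enumerate}
\end{lem}
\begin{proof}
The periodized lamp configuration of $gg'$ takes at $\omega_s$ the value $\eta_s(\omega_s)+\eta'_s(\omega_s-x)$. As the $z_s$ are central involutions, (1) follows.

On $\tilde B_s$ the map $\Psi_\omega$ induces the involution $\psi(g)=gz_s^{\eta_s(\omega_s)}$, which satisfies:
\[
\psi(g\one)=\psi(g)\one z_s,\qquad\psi(gz_s)=\psi(g)z_s.
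\]
By the first identity $\psi$ carries the cosets of $\langle\one\rangle$ onto the cosets of $\langle\one z_s\rangle$. Together with the second identity this gives (2).
\end{proof}

\subsection{Lifting to the diagonal products}
The groups $\Gamma_s$ are enormous, and we could not afford to correct a mistake in one of them. The point of Lemma~\ref{lem:base}(2) is that no correction is needed.

\begin{thm}\label{thm:oe}
Let $\varphi:[0,\infty)\to[0,\infty)$ be nondecreasing and satisfy:
\begin{equation}\label{eq:integrable}
\sum_s\frac{\varphi(10\sigma_s)}{n_s}<\infty.
\end{equation}
Then $\Delta^0$ and $\Delta^1$ are $\varphi$-integrably orbit equivalent.
\end{thm}
\begin{proof}
\texttt{Step 1: a random bijection $\Delta^0\to\Delta^1$.}

Fix $\omega\in\Omega$. Renaming the sites of each level by $\psi_s$ gives an isomorphism:
\[
\Theta_\omega:\prod_s\Gamma_s^{(B_s^0)}\to\prod_s\Gamma_s^{(B_s^1)}.
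\]
By Lemma~\ref{lem:base}(2) it sends $a_g$ to $a_{\Psi_\omega(g)}$ and $b_g$ to $b_{\Psi_\omega(g)}$. In particular it maps $K^0$ onto $K^1$. We extend $\Psi_\omega$ to a bijection $\Delta^0\to\Delta^1$ by letting:
\[
\Psi_\omega(w,g)=(\Theta_\omega(w),\Psi_\omega(g)).
\]
For $g\in B$ and $w\in K^0$ we have $\Theta_\omega(g\cdot w)=\Psi_\omega(g)\cdot\Theta_{\omega\cdot g}(w)$. Indeed, both sides are homomorphisms in $w$, and they agree on the generators $a_{g'},b_{g'}$ by Lemma~\ref{lem:base}(1). From this identity and Lemma~\ref{lem:base}(1) we conclude that:
\begin{equation}\label{eq:cocycle}
\Psi_\omega(\gamma\gamma')=\Psi_\omega(\gamma)\Psi_{\omega\cdot\gamma}(\gamma')\qquad(\gamma,\gamma'\in\Delta^0).
\end{equation}
For each $\gamma$ the map $\omega\mapsto\Psi_\omega(\gamma)$ is Borel, because it is determined by finitely many of the values \eqref{eq:psi}.

\smallskip\noindent\texttt{Step 2: the actions.}

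Let $Y$ be a standard probability space with a free measure-preserving right action of $\Delta^0$, for example the free part of a Bernoulli shift. Let $\Delta^0$ act diagonally on $X=\Omega\times Y$. For $\xi=(\omega,y)\in X$ and $\gamma\in\Delta^0$ define:
\[
\xi*\Psi_\omega(\gamma)=\xi\cdot\gamma.
\]
As $\Psi_\omega$ is a bijection, this defines $\xi*\gamma_1$ for every $\gamma_1\in\Delta^1$. By \eqref{eq:cocycle} it is a right action of $\Delta^1$. It is free, and it has the same orbits as the action of $\Delta^0$. It preserves the measure, because each element acts by a Borel bijection which agrees, on each piece of a countable Borel partition, with an element of $\Delta^0$.

\smallskip\noindent\texttt{Step 3: integrability.}

Both $\Psi_\omega$ and $\Psi_\omega^{-1}$ send each generator other than $\ell$ to the generator with the same name. They both send $\ell$ to:
\[
\ell\prod_{s:\,\omega_s=0}z_s.
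\]
If the product is empty this element has length $1$. Otherwise let $s$ be the largest index which appears. By \eqref{eq:zlength} the length is at most $1+\sum_{r\le s}(4\sigma_r+4)\le10\sigma_s$. The event $\omega_s=0$ has probability $1/n_s$. Hence the expectation of $\varphi$ of the length is at most $\varphi(1)$ plus the sum in \eqref{eq:integrable}.
\end{proof}

\section{The cost of changing a hard label}\label{sec:cost}
\subsection{Criteria for the return probability}
For a countable group $\Delta$ let $\rho$ be the representation on $\ell^2(\Delta)$ given by $\rho(\gamma)f(\xi)=f(\xi\gamma)$. For a symmetric probability measure $\nu$ on $\Delta$ we let:
\[
\partial_\gamma f=\|\rho(\gamma)f-f\|,\qquad\en_\nu(f)=\frac12\sum_\gamma\nu(\gamma)(\partial_\gamma f)^2.
\]
The following lemma is a form of the standard arguments of \cite{Cou,CG}. We give the short proof.

\begin{lem}\label{lem:criteria}
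Let $\lambda\in(0,1/2]$ and let $t\ge1$ be an integer.
\begin{enumerate}
\item If $f\ne0$ is finitely supported and $\en_\nu(f)\le\lambda\|f\|^2$, then:
\[
\nu^{(2t)}(e)\ge\frac{\exp(-4\lambda t)}{\#\spt f}.
\]
\item If $\nu(e)\ge1/2$, and if $\Gamma$ is a finite subgroup such that $\en_\nu(f)\ge\lambda\|f-P_\Gamma f\|^2$ for all $f\in\ell^2(\Delta)$, then:
\[
\nu^{(2t)}(e)\le\frac1{\#\Gamma}+\exp(-\lambda t).
\]
\end{enumerate}
\end{lem}
\begin{proof}
The operator $M=\sum_\gamma\nu(\gamma)\rho(\gamma)$ is a self-adjoint contraction, and $\en_\nu(f)=\langle(1-M)f,f\rangle$. By Cauchy--Schwarz $\nu^{(2t)}$ attains its maximum at $e$. In the setting of (1), Jensen's inequality for the spectral measure of $f$ gives:
\[
(1-\lambda)^{2t}\|f\|^2\le\langle M^{2t}f,f\rangle\le\nu^{(2t)}(e)\|f\|_1^2\le\nu^{(2t)}(e)\,\#\spt f\,\|f\|^2,
\]
which proves (1).

In the setting of (2) we have $0\le M\le1$. Let $f_t=M^t\delta_e$, so that $\|f_t\|^2=\nu^{(2t)}(e)$. As $f_t$ is a probability density, $\|P_\Gamma f_t\|^2\le\|P_\Gamma f_t\|_\infty\le1/\#\Gamma$. Therefore:
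\[
\|f_t\|^2-\|f_{t+1}\|^2\ge\en_\nu(f_t)\ge\lambda\bigl(\|f_t\|^2-1/\#\Gamma\bigr),
\]
and by induction $\|f_t\|^2-1/\#\Gamma\le(1-\lambda)^t$.
\end{proof}

\subsection{Compression through a socket}
The next lemma says that in dimension $3$ a random curve can be compressed to a single point at a cost which does not depend on the scale.

\begin{lem}\label{lem:neck}
Let $m$ be a power of $2$, let $Q=\{0,\dots,m-1\}^3$, and let $F$ map $Q$ to a Hilbert space. Then for all $x,y\in Q$:
\[
\|F(x)-F(y)\|^2\lesssim I(F):=\sum\|F(v)-F(v')\|^2,
\]
where the sum is over the edges $\{v,v'\}$ of the grid $Q$.
\end{lem}
\begin{proof}
Let $\{x\}=Q_0\subset Q_1\subset\cdots\subset Q_r=Q$ be the dyadic cubes containing $x$, where $Q_j$ has side $2^j$. Choose independent uniform points $x_j\in Q_j$. Join $x_j$ to $x_{j+1}$ by adjusting the three coordinates one after the other. This portion of the random curve stays in $Q_{j+1}$, which has at most $3\cdot8^{j+1}$ edges. It uses a given edge only if two independent coordinates take prescribed values, and so with probability at most $4^{-j}$. Let $F_Q$ be the mean of $F$. By Cauchy--Schwarz:
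\[
\|F(x)-F_Q\|\le E\|F(x_0)-F(x_r)\|\le\sum_j4^{-j}(3\cdot8^{j+1})^{1/2}I(F)^{1/2}.
\]
The series converges, and the same bound holds for $y$.
\end{proof}

\subsection{Proof of the Poincar\'e inequality}
We let $\Delta^\eps$ act on $\ell^2(\Delta_s^\eps)$ by right translations, through the homomorphism $\Delta^\eps\to\Delta_s^\eps$, and we keep the notations $\partial_\gamma$ and $\en_\nu$. Recall that $\mu$ is the lazy simple random walk, so that $\en_\mu(f)\approx\sum_{\gamma\in S}(\partial_\gamma f)^2$.

\begin{thm}\label{thm:poincare}
For each $s$ and each $f\in\ell^2(\Delta_s^\eps)$ the following hold:
\begin{description}
\item[(C1)] $\|f-P_{\Gamma_s}f\|^2\lesssim\en_\mu(f)+(\partial_{z_s}f)^2$;
\item[(C2)] $\partial_{z_s}f\le4\,\partial_cf+4\,\partial_{\tau^{\sigma_s}}f$, and hence $(\partial_{z_s}f)^2\lesssim\sigma_s^2\en_\mu(f)$;
\item[(C3)] if $\eps=1$, then $(\partial_{z_s}f)^2\lesssim n_s\en_\mu(f)$.
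\end{description}
\end{thm}
\begin{proof}
The function $\gamma\mapsto\partial_\gamma f$ is symmetric and subadditive. Thus \textbf{(C1)} follows from \eqref{eq:expander}, because $\Gamma_s$ is generated by the images of $a_e$ and $z_sb_ez_s$. Similarly \textbf{(C2)} follows from \eqref{eq:zword}.

We now prove \textbf{(C3)}. The action of $W$ factors through $\ftwo^{T_s}\rtimes\zahlen^3$, and $\rho(z_s)=\rho(\one)$ because $\eps=1$. Let $Q=\{0,\dots,m_s-1\}^3$. The elements $\ell_x=x\ell x^{-1}$, for $x\in Q$, give a basis of $\ftwo^{T_s}$. For a character $\chi$ of $\ftwo^{T_s}$ let $\Pi_\chi$ be the orthogonal projection on its eigenspace. Define $F(x)=\rho(x)f$ for $x\in Q$. Then:
\begin{equation}\label{eq:local}
\|F(x+\bas_j)-F(x)\|=\partial_{\bas_j}f,\qquad\|(1-\rho(\ell_x))F(x)\|=\partial_\ell f.
\end{equation}
Each nontrivial $\chi$ has a socket, that is, a point $y\in Q$ where $\chi(\ell_y)=-1$. At this point $2\Pi_\chi F(y)=\Pi_\chi(1-\rho(\ell_y))F(y)$. Applying Lemma~\ref{lem:neck} to $\Pi_\chi F$ and to the points $0$ and $y$, we get:
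\[
\|\Pi_\chi f\|^2\lesssim I(\Pi_\chi F)+\sum_{x\in Q}\|\Pi_\chi(1-\rho(\ell_x))F(x)\|^2.
\]
We sum over the nontrivial characters. By orthogonality and \eqref{eq:local} we obtain:
\[
\sum_{\chi\ne1}\|\Pi_\chi f\|^2\lesssim n_s\Bigl((\partial_\ell f)^2+\sum_{j=1}^3(\partial_{\bas_j}f)^2\Bigr)\lesssim n_s\en_\mu(f).
\]
As $\rho(\one)$ fixes the component of $f$ along the trivial character, $(\partial_{z_s}f)^2$ is at most $4$ times the left hand side.
\end{proof}

\subsection{Construction of test functions}
We now show that the bounds in Theorem~\ref{thm:poincare} cannot be improved, by freezing the hard labels of all the levels $s\ge k$. Let $d_k=\sum_{s\ge k}1/n_s$.

\begin{thm}\label{thm:test}
There is a universal constant $C_0$ such that for each $k\ge1$ there is a finitely supported function $f\ne0$ on $\Delta^\eps$ satisfying:
\begin{gather}
\log\#\spt f\le\exp(C_0\sigma_k^\kappa),\label{eq:support}\\
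(\partial_\gamma f)^2\lesssim\Bigl(\frac{|\gamma|^2}{\sigma_k^2}+\eps\,d_k|\gamma|\Bigr)\|f\|^2\qquad(\gamma\in\Delta^\eps).\label{eq:displacement}
\end{gather}
\end{thm}
\begin{proof}
\texttt{Step 1: definition of $f$.}

Let $J=\{1,\dots,\sigma_k\}$ and $Q=\{1,\dots,\sigma_k^2\}^3$. If $\eps=0$ let $Q'=Q$. If $\eps=1$ we remove the sockets, letting $Q'=Q\setminus\bigcup_{s\ge k}m_s\zahlen^3$. As $\#(Q\cap m_s\zahlen^3)\le\#Q/n_s$, we have in both cases $\#(Q\setminus Q')\le\eps d_k\#Q$.

Let $A$ be the set of the elements $(\eta,x;u,\zeta,i)\in B$ such that:
\[
x\in Q,\quad\spt\eta\subset Q',\quad i\in J,\quad\spt u\subset J,\quad\zeta_s=0\ \text{ for }s\ge k.
\]
For $s\ge k$ the label $h^\eps_{s,0}$ vanishes on $A$. Moreover $\log\#A\lesssim\sigma_k^6$. Let $V=\#K_A^\eps\cdot\#A$. By Lemma~\ref{lem:frozen}, \eqref{eq:size} and \textbf{(P1)} we have $\log V\le\exp(C_0\sigma_k^\kappa)$. We define:
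\[
f(w,g)=\begin{cases}\dist(i,\zahlen\setminus J)/\sigma_k&\text{if $w\in K_A^\eps$ and $g\in A$}\\0&\text{otherwise.}\end{cases}
\]
Then \eqref{eq:support} holds, $0\le f\le1$ and $\|f\|^2\approx V$.

\smallskip\noindent\texttt{Step 2: the effect of a generator.}

The function $f$ is invariant under $a_e$ and $b_e$, because $a_g,b_g\in K_A^\eps$ for $g\in A$. Right multiplication by $c$ adds $\delta_i$ to $u$, and adds $u(i+\sigma_s)$ to $\zeta_s$. If $g\in A$ and $s\ge k$, then $i+\sigma_s\notin J$. Thus $Ac=A$, and $f$ is also invariant under $c$.

For $\gamma=\tau^{\pm1}$ the function $\rho(\gamma)f-f$ is bounded by $1/\sigma_k$, and is supported on at most $2V$ points. So its $\ell^2$ norm is at most $\sqrt{2V}/\sigma_k$.

The generator $\ell$ moves a point of $A$ out of $A$ only if $x\in Q\setminus Q'$. The generators $\bas_j^{\pm1}$ do so only if $x$ lies on a given face of $Q$. For these generators $\rho(\gamma)f-f$ thus has $\ell^1$ norm at most $2V(\eps d_k+\sigma_k^{-2})$.

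\smallskip\noindent\texttt{Step 3: the effect of a word.}

Write $\gamma=\gamma_1\cdots\gamma_r$, where $r=|\gamma|\ge1$ and $\gamma_j\in S$. Then:
\[
\rho(\gamma)f-f=\sum_{j=1}^r\rho(\gamma_1\cdots\gamma_{j-1})(\rho(\gamma_j)f-f)=F_1+F_2,
\]
where $F_1$ collects the terms with $\gamma_j=\tau^{\pm1}$. By \texttt{Step 2}:
\[
\|F_1\|^2\le2Vr^2/\sigma_k^2,\qquad\|F_2\|_1\le2Vr(\eps d_k+\sigma_k^{-2}).
\]
As $|F_1+F_2|\le1$, we have pointwise $|F_1+F_2|^2\le4|F_1|^2+2|F_2|$. To see this, distinguish whether or not $|F_2|\le|F_1|$. Summing over $\Delta^\eps$ gives \eqref{eq:displacement}.
\end{proof}

\section{Decay of the return probabilities}\label{sec:decay}
\subsection{Computation of the rates}
In this subsection we take $\kappa=1/\theta$, and we let $m_s$ be the least power of $2$ such that $m_s^3\ge\sigma_s^\beta$. Then $n_s\approx\sigma_s^\beta$ and $d_k\approx\sigma_k^{-\beta}$. We let $G=\Delta^0$ and $H=\Delta^1$.

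\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0<p<\beta$ the series $\sum_s\sigma_s^p/n_s$ converges, so (1) follows from Theorem~\ref{thm:oe}.

To treat (2) and (3) together, let $\Phi$ be one of the functions in the following table, and let $\Lambda$ be the corresponding rate:
\[
\begin{array}{c|ccccc}
\Phi&\Phi_G&\wphi_{G,\alpha}\ (\alpha<2)&\wphi_{G,2}&\Phi_H&\wphi_{H,\alpha}\ (\alpha\le2)\\[2pt]\hline
\Lambda(\sigma)&\sigma^{-2}&\sigma^{-\alpha}&\sigma^{-2}\log\sigma&\sigma^{-\beta}&\sigma^{-\min(\alpha,\beta)}
\end{array}
\]
Call a measure \emph{admissible} if it is $\mu$, in the cases $\Phi_G$ and $\Phi_H$, or if it satisfies \eqref{eq:weak}, in the other cases. Thus $\Phi(t)$ is the infimum of $\nu^{(2t)}(e)$ over the admissible $\nu$. We have to prove that for large $t$:
\begin{equation}\label{eq:goal}
-\log\Phi(t)\approx t\,\Lambda\bigl((\log t)^\theta\bigr).
\end{equation}

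\smallskip\noindent\texttt{Step 1: lower bound on $\Phi$.}

Let $k$ be the largest integer such that $C_0\sigma_k^\kappa\le\frac12\log t$, and let $\sigma=\sigma_k$. Then $\sigma\approx(\log t)^\theta$. The function $f$ of Theorem~\ref{thm:test} satisfies $\log\#\spt f\le\sqrt t$. As $\partial_\gamma f\le2\|f\|$, we get from \eqref{eq:displacement}:
\begin{equation}\label{eq:twosums}
\frac{\en_\nu(f)}{\|f\|^2}\lesssim\sum_\gamma\nu(\gamma)\min\Bigl(1,\frac{|\gamma|^2}{\sigma^2}\Bigr)+\eps\sum_\gamma\nu(\gamma)\min\Bigl(1,\frac{|\gamma|}{\sigma^\beta}\Bigr).
\end{equation}
For $\nu=\mu$ the right hand side is $\lesssim\sigma^{-2}+\eps\sigma^{-\beta}$.

If $\nu$ satisfies \eqref{eq:weak}, then $\nu\{|\gamma|\ge r\}\le2r^{-\alpha}$ for all $r>0$. Integrating this tail, the first sum in \eqref{eq:twosums} is $\lesssim\sigma^{-\alpha}$ if $\alpha<2$, and $\lesssim\sigma^{-2}\log\sigma$ if $\alpha=2$. The second sum is $\lesssim\sigma^{-\alpha\beta}\log\sigma$ if $\alpha\le1$, and $\lesssim\sigma^{-\beta}$ if $\alpha>1$.

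As $1<\beta<2$, in every case $\en_\nu(f)\lesssim\Lambda(\sigma)\|f\|^2$, uniformly over the admissible $\nu$. Lemma~\ref{lem:criteria}(1) now gives $-\log\Phi(t)\lesssim\sqrt t+t\Lambda(\sigma)\lesssim t\Lambda(\sigma)$.

\smallskip\noindent\texttt{Step 2: upper bound on $\Phi$.}

Let $s$ be the least integer such that $\sigma_s^\kappa\ge\log t$, and now let $\sigma=\sigma_s$. Then $\sigma\approx(\log t)^\theta$ and $\#\Gamma_s\ge\exp(t)$. We will find an admissible $\nu$ with $\nu(e)\ge1/2$ such that:
\begin{equation}\label{eq:gap}
\en_\nu(f)\gtrsim\Lambda(\sigma)\|f-P_{\Gamma_s}f\|^2\qquad(f\in\ell^2(\Delta_s^\eps)).
\end{equation}
This is enough. Indeed, the return probability can only increase when $\nu$ is pushed forward to $\Delta_s^\eps$, and there Lemma~\ref{lem:criteria}(2) gives $-\log\nu^{(2t)}(e)\gtrsim t\Lambda(\sigma)$.

For $\Phi_G$ and $\Phi_H$, the bound \eqref{eq:gap} with $\nu=\mu$ follows from \textbf{(C1)} combined with \textbf{(C2)} and with \textbf{(C3)}, respectively.

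In the other cases we use the following observation: if $\alpha\le2$ and
\begin{equation}\label{eq:tail}
\nu\{|\gamma|\ge r\}\le r^{-\alpha}/2\qquad(r\ge1),
\end{equation}
then $\nu(e)\ge1/2$ and \eqref{eq:weak} holds, because $1+|\gamma|\le2|\gamma|$ for $\gamma\ne e$. Below, $C_1$ is a large universal constant, and the mass which is not specified is put at $e$.

For $\wphi_{H,\alpha}$, and for $\wphi_{G,\alpha}$ with $\alpha<2$, let $\nu$ agree away from $e$ with:
\[
C_1^{-1}\bigl(\mu+\sigma^{-\alpha}\delta_{z_s}\bigr).
\]
It is symmetric, and satisfies \eqref{eq:tail} by \eqref{eq:zlength}. As $\en_\nu(f)\gtrsim\en_\mu(f)+\sigma^{-\alpha}(\partial_{z_s}f)^2$, from \textbf{(C1)} we get \eqref{eq:gap} with the rate $\sigma^{-\alpha}$. On $H$, from \textbf{(C1)} and \textbf{(C3)} we also get it with the rate $\sigma^{-\beta}$.

For $\wphi_{G,2}$ let $\nu$ agree away from $e$ with:
\[
C_1^{-1}\Bigl(\mu+\sum_{j=1}^s\sigma_j^{-2}\bigl(\delta_{\tau^{\sigma_j}}+\delta_{\tau^{-\sigma_j}}\bigr)\Bigr).
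\]
It satisfies \eqref{eq:tail} with $\alpha=2$. By subadditivity $\sigma_j^{-1}\partial_{\tau^{\sigma_j}}f\ge\sigma^{-1}\partial_{\tau^\sigma}f$ for each $j\le s$. Hence:
\[
\en_\nu(f)\gtrsim\en_\mu(f)+s\,\sigma^{-2}(\partial_{\tau^\sigma}f)^2,
\]
and \eqref{eq:gap} follows from \textbf{(C1)} and \textbf{(C2)}, as $s\approx\log\sigma$. This proves \eqref{eq:goal}.
\end{proof}

\begin{rem}\label{rem:profile}
Let $\Lambda_2(v)$ be the infimum of $\en_\mu(f)/\|f\|^2$ over the functions $f\ne0$ with $\#\spt f\le v$. The same estimates give:
\[
\Lambda_{2,G}(v)\approx(\log\log v)^{-2\theta},\qquad\Lambda_{2,H}(v)\approx(\log\log v)^{-\beta\theta}.
\]
The upper bounds come from Theorem~\ref{thm:test}. For the lower bounds choose the least $s$ with $\#\Gamma_s\ge2v$, and push $f$ to $\Delta_s^\eps$ by taking its $\ell^2$ norm on each fibre. This preserves the norm and increases neither the energy nor the size of the support. Then $\|P_{\Gamma_s}f\|^2\le\|f\|^2/2$ by Cauchy--Schwarz, and Theorem~\ref{thm:poincare} applies. Thus, for the $\ell^2$-profile, the exponent $2$ in the invariance theorem of \cite{DKLMT} cannot be lowered.
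\end{rem}

\subsection{End of the proofs}
Two of the functions in Theorem~\ref{thm:main} are $\simeq$-equivalent exactly when the expressions given there for their logarithms are the same. This is because a constant factor in front of such an expression can be absorbed by rescaling $t$, while a factor tending to infinity cannot.

\begin{proof}[Proof of Corollary~\ref{cor:scz}]
Let $\theta=1/6$.

For (1), take any $\beta\in(1,2)$ and compare $H(\beta,\theta)$ with $G(\beta,\beta\theta/2)$. Their return probabilities are equivalent. For $\alpha<2$ the powers of $\log t$ in $\wphi_\alpha$ differ, because $\alpha\beta/2<\min(\alpha,\beta)$. For $\alpha=2$ the two expressions differ by the factor $\log\log t$.

For (2), take $\max(1,\alpha)<\beta<2$ and compare $G(\beta,\theta)$ with $H(\beta,\theta)$.

For (3), take $\max(1,\alpha')<\beta<\alpha$ and compare $H(\beta,\theta)$ with $G(\beta,\beta\theta/\alpha)$. In $\wphi_\alpha$ both groups have the exponent $\beta\theta$. In $\wphi_{\alpha'}$ the exponents are $\alpha'\theta$ and $\alpha'\beta\theta/\alpha$, which are different.
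\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Let $\kappa=6$. Every large $r$ lies in an interval $[10\sigma_s,20\sigma_s)$. As $\varphi$ is nondecreasing, the assumption thus gives levels $s_1<s_2<\cdots$ such that $\varphi(10\sigma_{s_j})\le4^{-j}\sigma_{s_j}^2$.

Let $n_{s_j}$ be the least power of $8$ which is at least $2^{-j}\sigma_{s_j}^2$. For the other levels choose a power of $8$ satisfying $n_s\ge2^s(1+\varphi(10\sigma_s))$. As $s_j\ge j$, both \textbf{(P2)} and \eqref{eq:integrable} hold. By Theorem~\ref{thm:oe} the groups $G=\Delta^0$ and $H=\Delta^1$ are $\varphi$-integrably orbit equivalent.

The lower bound on $\Phi_G$ in \texttt{Step 1} of the proof of Theorem~\ref{thm:main} did not use the values of the $n_s$. Hence for all large $t$:
\[
-\log\Phi_G(t)\lesssim t\,(\log t)^{-1/3}.
\]
On the other hand, let $t_j=\lfloor\exp(\sigma_{s_j}^6)\rfloor$, so that $\#\Gamma_{s_j}\ge\exp(t_j)$. By \textbf{(C1)}, \textbf{(C3)} and Lemma~\ref{lem:criteria}(2), applied in $\Delta^1_{s_j}$, we have for large $j$:
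\[
-\log\Phi_H(t_j)\gtrsim\frac{t_j}{n_{s_j}}\gtrsim2^j\,t_j\,(\log t_j)^{-1/3}.
\]
Therefore $\Phi_G\not\simeq\Phi_H$.
\end{proof}

\begin{rem}
Two variants are not settled here. First, our counterexamples to \textbf{(Q2)} need $\alpha>1$. Secondly, our groups have doubly exponential F\o lner functions, because the lamps $\Gamma_s$ are placed over a base of exponential growth. We do not know whether $L^1$ orbit equivalent groups can have return probabilities $\exp(-t^{\gamma})$ and $\exp(-t^{\gamma'})$ with $\gamma\ne\gamma'$.
\end{rem}

\end{document}
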